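\documentclass[twoside,11pt]{article}

\usepackage{amssymb,amsmath}

\renewcommand{\k}{\Bbbk}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\GKdim}{{\rm GKdim}}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\proof}{\noindent {\it Proof.$\;$}}
\newcommand{\qed}{\hfill \rule{1.5mm}{1.5mm}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newtheorem{subtheorem}{Theorem}[subsection]
\newtheorem{subproposition}[subtheorem]{Proposition}
\newtheorem{sublemma}[subtheorem]{Lemma}
\newtheorem{subcorollary}[subtheorem]{Corollary}
\newtheorem{subremark}[subtheorem]{Remark}

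\newtheorem{apptheorem}{Theorem}
\renewcommand{\theapptheorem}{\Alph{apptheorem}}

\begin{document}

\title{{\vspace{-1.5cm} \bf Quantum band matrices and the toric degeneration of
quantum Richardson varieties.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Rigal and Zadunaisky: over any field and for any non-zero
deformation parameter, quantum Richardson varieties in type A grassmannians are integral domains,
carry a symmetric straightening law, and degenerate to quantum toric varieties. We embed each of
these algebras in the algebra of quantum matrices whose entries vanish outside a band. All three
assertions are then read off from the diagonal terms of quantum minors. The only result quoted in
the proof is the usual monomial basis of quantum matrices.
\end{abstract}

\section*{Introduction.}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification. Primary: 16T20,
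16S38. Secondary: 14M15, 13F50.

Keywords and phrases: quantum Richardson varieties, quantum minors, straightening laws, toric
degeneration.}}

A Richardson variety in a grassmannian is defined by the vanishing of the Pl\"ucker coordinates
whose indices lie outside an interval $[\alpha,\beta]$. Its homogeneous coordinate ring has a basis
of standard monomials, and it degenerates to the toric ring that Hibi attached to the distributive
lattice $[\alpha,\beta]$. We refer to [DEP], [H], [KL] and [SS] for this classical theory.

The same definition makes sense for quantum minors. The quantum grassmannian $\O_q(G_{m,n}(\k))$
is the algebra generated by the maximal minors $[I]$ of an $n\times m$ quantum matrix, and the
quantum Richardson variety $R_\alpha^\beta$ is its quotient by the minors with
$I\notin[\alpha,\beta]$. Rigal and Zadunaisky proved that $R_\alpha^\beta$ is a symmetric quantum
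graded algebra with a straightening law (A.S.L.) satisfying their condition (C), that it
degenerates to a quantum toric algebra, and that it is a domain [RZ1; Theo. 4.9, 5.1.6, 5.2.2].
The field $\k$ and the parameter $q\in\k^\ast$ are arbitrary. The purpose of this article is to
give a direct proof of that result.

The proof in [RZ1] starts from two earlier theorems: the quantum grassmannian is a quantum graded
A.S.L. [LR1], and quantum Schubert varieties are domains [LR2]. It sharpens the straightening
relations by means of Muir's law and of specialisations from $\Z[t^{\pm1}]$, and then builds a
filtration. It shows that the toric limit is a domain by using theorems of Hibi and Birkhoff and
the Gelfand-Kirillov dimension of a localisation. The later papers [RZ2] and [RZ3] develop quantum
toric degenerations in greater generality, but refer to [RZ1] for Richardson varieties. For
transcendental $q$, integrality is extended to positroid quotients in [LLN].\\

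We use none of these results, and we argue in the opposite order. In the generic quantum matrix,
set $X_{ij}=0$ unless $\alpha_j\le i\le\beta_j$, and give $X_{ij}$ the weight $ij$. The resulting
algebra degenerates to a quantum affine space. In it, a minor $[I]$ vanishes if
$I\notin[\alpha,\beta]$, and otherwise its term of highest weight is its diagonal. Distinct
standard monomials therefore have distinct leading terms. Since standard monomials span
$R_\alpha^\beta$, this embeds $R_\alpha^\beta$ in a filtered domain, which gives integrality and
the degeneration at once. The straightening law comes last. If $[K][L]$ occurs in the expansion of
$[I][J]$, then $[I][J]$ is non-zero in $R_K^L$, and so $I$ and $J$ lie between $K$ and $L$.\\

Two comments on the origin of these ideas are in order.

First, the closest earlier argument is commutative. Sottile and Sturmfels [SS] parametrise
Richardson varieties, and more general ones, by matrices with this pattern of zeros, and they
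obtain straightening relations of the shape (S) below. (Their ``quantum Grassmannian'' is a
commutative variety of rational curves.) The use of diagonal terms is classical [St; Theo. 3.2.9],
and so is the use of matrices with a staircase of zeros [BV]. Relations between quantum minors are
controlled through Schubert quotients in [LR1] and [RZ1]. What we add is that the two-sided
pattern of zeros is compatible with the quantum relations, and that the whole theorem follows from
this.

Second, the spanning property of standard monomials is well known, see [KLR] and [LR1], as are the
Laplace expansions [PW] and the quadratic relations [TT] behind it. We include the short proof, so
that no straightening theorem has to be quoted.\\

Section \ref{reminder} recalls the definitions and contains two elementary lemmas. Section
\ref{band} studies quantum band matrices. The theorem is proved in section \ref{richardson}. An
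appendix, on which nothing else depends, shows that the same weight also gives the degeneration
theorem of [RZ1] for an abstract algebra satisfying condition (C).

\paragraph{\em Notation and conventions.}
We fix a field $\k$ and an element $q\in\k^\ast$. Filtrations are ascending, exhaustive and
indexed by $\N$, and $\gr(f)$ is the principal symbol of a non-zero element $f$. If the associated
graded algebra is a domain, then $\gr(fg)=\gr(f)\gr(g)$ and the filtered algebra is a domain.

Given elements $a_I$ of an algebra, indexed by an ordered set, a {\em standard monomial} is a
product $a_{I_1}\cdots a_{I_t}$ with $t\ge0$ and $I_1\le\dots\le I_t$. Standard monomials are
always regarded as a family indexed by these chains. The entries of tuples $I,J$ are written
$i_s,j_s$, and $I\sqcup J$ is the multiset of the entries of $I$ and $J$ taken together.

\section{Reminder on straightening laws and quantum minors.}\label{reminder}

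\paragraph{\em Lattices of tuples.}
Order $\{1,\dots,n\}^m$ componentwise, so that $\meet$ and $\join$ are the componentwise minimum
and maximum. Let $\Pi$ be a sublattice consisting of weakly increasing tuples. For $I\in\Pi$, put
\[
\|I\|=\sum_{s=1}^m i_s, \qquad \wt(I)=\sum_{s=1}^m s\,i_s ,
\]
and let $\delta(I)\in\N^{n\times m}$ be the matrix with $1$ in the positions $(i_s,s)$ and $0$
elsewhere. The weight of a product $a_{I_1}\cdots a_{I_t}$ is $\wt(I_1)+\dots+\wt(I_t)$. Clearly,
\begin{equation}\label{modular}
\delta(I)+\delta(J)=\delta(I\meet J)+\delta(I\join J).
\end{equation}
Moreover, {\em a chain $I_1\le\dots\le I_t$ is determined by $\delta(I_1)+\dots+\delta(I_t)$}.
Indeed, column $s$ of this matrix gives the multiset of the $s$-th entries, and these entries
increase along the chain.

\begin{lemma} -- \label{rewriting}
Let $A$ be an algebra generated by elements $a_I$, $I\in\Pi$. Assume that, whenever $I\not\le J$,
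the product $a_Ia_J$ is a linear combination of products $a_Ka_L$ with $\|K\|<\|I\|$. Then repeated
use of these relations turns any product of generators into a linear combination of standard
monomials.
\end{lemma}

\proof If $a_{I_1}\cdots a_{I_t}$ is not standard, then $I_r\not\le I_{r+1}$ for some $r$.
Rewriting these two factors lowers $(\|I_1\|,\dots,\|I_t\|)$ in the lexicographic order of $\N^t$,
so the process stops. \qed

Given non-zero scalars ${\bf q}=(q_{I,J})$ and ${\bf c}=(c_{I,J})$, the {\em quantum toric algebra}
$\A_{\Pi,{\bf q},{\bf c}}$ of [RZ1] has generators $Y_I$, $I\in\Pi$, and relations
\[
Y_IY_J=q_{I,J}Y_JY_I \ \mbox{ for all $I,J$}, \qquad
Y_IY_J=c_{I,J}Y_{I\meet J}Y_{I\join J} \ \mbox{ for incomparable $I,J$}.
\]

\begin{lemma} -- \label{toric}
Let $G$ be an algebra generated by elements $g_I$, $I\in\Pi$, whose standard monomials are linearly
independent. Assume that $g_Ig_J=c_{I,J}\,g_{I\meet J}\,g_{I\join J}$ for all $I,J$, with
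$c_{I,J}\in\k^\ast$, and put $q_{I,J}=c_{I,J}/c_{J,I}$. Then $Y_I\mapsto g_I$ defines an
isomorphism $\A_{\Pi,{\bf q},{\bf c}}\to G$.
\end{lemma}

\proof The $g_I$ satisfy the defining relations, so we have a surjective morphism. If $I\not\le J$,
then $Y_IY_J$ is a multiple of $Y_{I\meet J}Y_{I\join J}$, and $I\meet J<I$. By Lemma
\ref{rewriting}, standard monomials span $\A_{\Pi,{\bf q},{\bf c}}$. Their images are linearly
independent. \qed

\paragraph{\em Straightening laws.}
The next definition combines Definitions 3.1 and 4.1 of [RZ1].

\begin{definition} -- \label{ASL}
Let $A$ be an $\N$-graded algebra generated by homogeneous elements $a_I$, $I\in\Pi$, of positive
degree. It is a {\em symmetric quantum graded A.S.L. satisfying condition (C)} if:\\
(a) the standard monomials are linearly independent;\\
(b) for incomparable $I,J$, the product $a_Ia_J$ is a linear combination of products $a_Ka_L$ with
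$K<I,J<L$ and $K\sqcup L=I\sqcup J$, in which $a_{I\meet J}a_{I\join J}$ has a non-zero
coefficient;\\
(c) for all $I,J$, there is $q_{I,J}\in\k^\ast$ such that $a_Ia_J-q_{I,J}a_Ja_I$ is a linear
combination of products of the same kind, in which $a_{I\meet J}a_{I\join J}$ does not occur.
\end{definition}

\begin{remark} -- \label{one-relation} \rm
Conditions (b) and (c) together amount to the existence, for all $I,J\in\Pi$, of a relation
\begin{equation}\tag{S}
a_Ia_J=c_{I,J}\,a_{I\meet J}\,a_{I\join J}
+\sum_{\substack{K<I\meet J,\ L>I\join J\\ K\sqcup L=I\sqcup J}} c^{I,J}_{K,L}\,a_Ka_L,
\qquad c_{I,J}\neq0 .
\end{equation}
Indeed, (S) contains (b), and eliminating the first term between the relations for $(I,J)$ and
$(J,I)$ gives (c). For the converse, note that when $K\sqcup L=I\sqcup J$ we have $K=I\meet J$ if
and only if $L=I\join J$. So (S) follows from (b) for incomparable $I,J$ and from (c) for $I>J$. It
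is trivial for $I\le J$.
\end{remark}

\paragraph{\em Quantum minors.}
The algebra $M=\O_q(M_{n,m}(\k))$ has generators $X_{ij}$, for $1\le i\le n$ and $1\le j\le m$. Its
relations, for $(i,j)$ lexicographically smaller than $(k,l)$, are
\begin{equation}\label{relations}
X_{kl}X_{ij}=\begin{cases}
q^{-1}X_{ij}X_{kl} & \mbox{if $i=k$ or $j=l$},\\
X_{ij}X_{kl} & \mbox{if $i<k$ and $j>l$},\\
X_{ij}X_{kl}-(q-q^{-1})X_{il}X_{kj} & \mbox{if $i<k$ and $j<l$}.
\end{cases}
\end{equation}
For $a\in\N^{n\times m}$, the {\em ordered monomial} $X^a$ is the product of the $X_{ij}^{a_{ij}}$
in lexicographic order. We quote the standard fact that {\em the ordered monomials form a basis of
$M$}; see [PW; \S3.5].

The quantum minor with rows $P=\{p_1<\dots<p_t\}$ and columns $C=\{c_1<\dots<c_t\}$ is
\[
[P|C]=\sum_{\sigma\in S_t}(-q)^{\ell(\sigma)}X_{p_1c_{\sigma(1)}}\cdots X_{p_tc_{\sigma(t)}},
\]
where $\ell(\sigma)$ is the number of inversions of $\sigma$. The empty minor is $1$.

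Let $1\le m\le n$ and let $\Pi_{m,n}$ be the lattice of strictly increasing tuples in
$\{1,\dots,n\}^m$, which we also view as subsets of $\{1,\dots,n\}$. The elements
$[I]=[I|\{1,\dots,m\}]$, $I\in\Pi_{m,n}$, generate the subalgebra $\O_q(G_{m,n}(\k))$ of $M$. For
$\alpha\le\beta$ in $\Pi_{m,n}$, the {\em quantum Richardson variety} is
\[
R_\alpha^\beta=\O_q(G_{m,n}(\k))\,/\,\langle\,[I] \;:\; I\notin[\alpha,\beta]\,\rangle .
\]
It is $\N$-graded, with each $[I]$ of degree one. It is also $\N^n$-graded by row content, because
the relations (\ref{relations}) preserve the multiset of row indices.

\section{A class of quantum band algebras.}\label{band}

Fix $\alpha\le\beta$ in $\Pi_{m,n}$. We define the {\em band} $\Delta$ and the {\em band algebra}
$B$ by
\[
\Delta=\{(i,j) \;:\; \alpha_j\le i\le\beta_j\}, \qquad
B=M\,/\,\langle\,X_{ij} \;:\; (i,j)\notin\Delta\,\rangle .
\]
The letter $X_{ij}$ has weight $ij$, and the weight of a word is the sum of the weights of its
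letters. This section rests on one observation. For $i<k$ and $j<l$,
\begin{equation}\label{uncross}
ij+kl>il+kj, \qquad\mbox{and}\qquad
(i,l),(k,j)\in\Delta \ \Longrightarrow\ (i,j),(k,l)\in\Delta .
\end{equation}
The inequality says that $(k-i)(l-j)>0$. The implication holds because its hypothesis gives
$\alpha_j<\alpha_l\le i<k\le\beta_j<\beta_l$.

\begin{proposition} -- \label{band-basis}
The monomials $X^a$ with $a$ supported in $\Delta$ form a basis of $B$, and their weights define an
algebra filtration of $B$. Their symbols $x^a$ satisfy $x^ax^b\in q^{\Z}\,x^{a+b}$. In particular,
$\gr(B)$ and $B$ are domains.
\end{proposition}

\proof Take a word in the $X_{ij}$ with exponent matrix $a$, and sort its letters using
(\ref{relations}). In $M$, we obtain a power of $q$ times $X^a$, plus multiples of words in which
a pair $X_{kl}X_{ij}$, with $i<k$ and $j<l$, has been replaced by $X_{il}X_{kj}$. By
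(\ref{uncross}), these extra words have smaller weight, and they have a letter outside $\Delta$ if
the original word has one. Induction on the weight now gives two facts.\\
1. The word equals a power of $q$ times $X^a$, plus a linear combination of ordered monomials of
smaller weight.\\
2. If the word has a letter outside $\Delta$, then so do all these ordered monomials.

By point 2, the ideal defining $B$ is spanned by the ordered monomials having a letter outside
$\Delta$. This gives the basis. Point 1 gives the filtration and the rule for $x^ax^b$. In a product
of two non-zero elements of $\gr(B)$, the product of the terms with lexicographically largest
exponents cannot cancel, so $\gr(B)$ is a domain. \qed

\begin{proposition} -- \label{diagonal}
Let $I\in\Pi_{m,n}$. If $I\notin[\alpha,\beta]$, then the image of $[I]$ in $B$ is zero. If
$I\in[\alpha,\beta]$, then this image has symbol $x^{\delta(I)}$, of weight $\wt(I)$.
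\end{proposition}

\proof The terms $X_{i_1\sigma(1)}\cdots X_{i_m\sigma(m)}$ of $[I]$ are ordered monomials. If
$\sigma$ has an inversion, exchange the two values concerned. By (\ref{uncross}), this raises the
weight of the term, and a term supported in $\Delta$ remains so. Repeating the operation leads to
the diagonal term $X^{\delta(I)}$. Hence the diagonal is the only term of highest weight, and it is
supported in $\Delta$ as soon as any term is. Finally, $\delta(I)$ is supported in $\Delta$ exactly
when $\alpha\le I\le\beta$. \qed

\section{Quantum Richardson varieties.}\label{richardson}

\subsection{Spanning the quantum grassmannian.}

For finite sets of integers $P,Q$, put $\epsilon(P,Q)=0$ if they meet. Otherwise put
$\epsilon(P,Q)=(-q)^{\ell}$, where $\ell$ is the number of pairs $(p,p')\in P\times Q$ with $p>p'$.
A term with a factor $\epsilon(P,Q)=0$ is read as zero. We first recall the Laplace expansions. In
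both sums, the sets range over those with $|P|=|C|$ and $|Q|=|D|$.

\begin{sublemma} -- \label{laplace}
For row sets $P,Q$ and a column set $E$ with $|E|=|P|+|Q|$,
\begin{equation}\label{L1}
\sum_{C\sqcup D=E}\epsilon(C,D)\,[P|C][Q|D]=\epsilon(P,Q)\,[P\cup Q|E].
\end{equation}
For column sets $C,D$ and a row set $S$ with $|S|=|C|+|D|$,
\begin{equation}\label{L2}
\sum_{P\sqcup Q=S}\epsilon(P,Q)\,[P|C][Q|D]=\epsilon(C,D)\,[S|C\cup D].
\end{equation}
\end{sublemma}

\proof Let $\Lambda$ be the quantum exterior algebra, with generators $e_1,\dots,e_m$ and relations
$e_j^2=0$ and $e_le_j=-qe_je_l$ for $j<l$. The increasing products $e_C$ form a basis, and
$e_Ce_D=\epsilon(C,D)e_{C\cup D}$. Put $\rho_i=\sum_jX_{ij}\otimes e_j\in M\otimes\Lambda$. The
coefficient of $e_je_l$ in $\rho_i\rho_k$, for $j<l$, is $X_{ij}X_{kl}-qX_{il}X_{kj}$. So
(\ref{relations}) gives $\rho_i^2=0$ and $\rho_k\rho_i=-q\rho_i\rho_k$ for $i<k$. The increasing
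products $\rho_P$ therefore satisfy $\rho_P\rho_Q=\epsilon(P,Q)\rho_{P\cup Q}$. Since
$\rho_P=\sum_C[P|C]\otimes e_C$, comparing the coefficients of $e_E$ gives (\ref{L1}).

The relations (\ref{relations}) are invariant under transposition. Transposition sends $[P|C]$ to
$[C|P]$, because sorting a term of $[P|C]$ by columns only exchanges letters that commute, and
$\ell(\sigma)=\ell(\sigma^{-1})$. Thus (\ref{L2}) is the transpose of (\ref{L1}). \qed

\begin{subproposition} -- \label{spanning}
The standard monomials in the $[I]$, $I\in\Pi_{m,n}$, span $\O_q(G_{m,n}(\k))$.
\end{subproposition}

\proof Let $I\not\le J$ and choose $s$ with $i_s>j_s$. Put
\[
U=\{i_1,\dots,i_{s-1}\},\quad S=\{j_1<\dots<j_s<i_s<\dots<i_m\},\quad V=\{j_{s+1},\dots,j_m\}.
\]
We claim that
\begin{equation}\label{garnir}
\sum_{P\sqcup Q=S,\ |Q|=s}\epsilon(U,P)\,\epsilon(P,Q)\,\epsilon(Q,V)\,[U\cup P]\,[Q\cup V]=0 .
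\end{equation}
Expand both minors by (\ref{L1}). With bars denoting complements in $\{1,\dots,m\}$, the left hand
side becomes
\[
\sum_{C,D}\epsilon(\bar C,C)\,\epsilon(D,\bar D)\,[U|\bar C]
\Big(\sum_{P\sqcup Q=S}\epsilon(P,Q)\,[P|C][Q|D]\Big)[V|\bar D],
\]
where $|C|=m-s+1$ and $|D|=s$. Two such subsets of $\{1,\dots,m\}$ must meet, so the inner sum is
zero by (\ref{L2}). This proves the claim.

In (\ref{garnir}), the choice $P=\{i_s,\dots,i_m\}$ contributes a non-zero multiple of $[I][J]$.
This set consists of the largest elements of $S$, so every other term has $\|U\cup P\|<\|I\|$. Hence
Lemma \ref{rewriting} applies. \qed

\subsection{Degeneration and straightening.}

We can now prove the theorem of Rigal and Zadunaisky. The quantum grassmannian is the case
$[\alpha,\beta]=\Pi_{m,n}$.

\begin{subtheorem} -- \label{main}
Let $\k$ be any field, $q\in\k^\ast$, and $\alpha\le\beta$ in $\Pi_{m,n}$. Put $\Pi=[\alpha,\beta]$
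and $R=R_\alpha^\beta$.\\
(i) The standard monomials on $\Pi$ form a basis of $R$, and $R$ embeds in the band algebra $B$. In
particular, $R$ is an integral domain.\\
(ii) The spaces $\F_w$ spanned by the standard monomials of weight at most $w$ form an algebra
filtration of $R$. The algebra $\gr_\F(R)$ is a domain, and it is isomorphic to a quantum toric
algebra $\A_{\Pi,{\bf q},{\bf c}}$ in which the standard monomials are linearly independent.\\
(iii) The minors $[I]$, $I\in\Pi$, satisfy relations {\rm (S)} in which each $c_{I,J}$ is a power of
$q$. Hence $R$ is a symmetric quantum graded A.S.L. on $\Pi$ satisfying condition (C).
\end{subtheorem}

\proof (i) By Proposition \ref{diagonal}, the map $\O_q(G_{m,n}(\k))\subseteq M\to B$ factors
through a morphism $\varphi:R\to B$, and $\varphi([I])$ has symbol $g_I=x^{\delta(I)}$ for
$I\in\Pi$. The image of a standard monomial $[I_1]\cdots[I_t]$ on $\Pi$ therefore has symbol
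\[
g_{I_1}\cdots g_{I_t}\in q^{\Z}\,x^{\delta(I_1)+\dots+\delta(I_t)} .
\]
The exponent determines the chain, so these symbols are linearly independent. Consequently:
\begin{quote}
$(\ast)$ a non-trivial linear combination of standard monomials on $\Pi$ has a non-zero image in
$B$, whose symbol is obtained by keeping the terms of highest weight and replacing each $[I]$ by
$g_I$.
\end{quote}
By Proposition \ref{spanning}, the standard monomials on $\Pi$ span $R$. So they form a basis, and
$\varphi$ is injective. The algebra $B$ is a domain by Proposition \ref{band-basis}.

(ii) By $(\ast)$, $\F$ is the filtration that $B$ induces on $R$. Thus $\gr_\F(R)$ is a subalgebra
of the domain $\gr(B)$, and the standard monomials in the $g_I$ form a basis of it. By
(\ref{modular}) and Proposition \ref{band-basis},
\begin{equation}\label{binomial}
g_Ig_J=c_{I,J}\,g_{I\meet J}\,g_{I\join J} \qquad\mbox{with } c_{I,J}\in q^{\Z}.
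\end{equation}
Lemma \ref{toric} gives the isomorphism.

(iii) Let $I,J\in\Pi$, and expand $[I][J]$ in the basis of (i). By the grading by row content, only
monomials $[K][L]$ with $K\le L$ and $K\sqcup L=I\sqcup J$ occur. By $(\ast)$ and (\ref{binomial}),
the part of highest weight is $c_{I,J}[I\meet J][I\join J]$.

Let $[K][L]$ be any monomial that occurs, and pass to the quotient $R_K^L$ of $R$. By (i) applied to
the interval $[K,L]$, the standard monomials on $[K,L]$, which include $[K][L]$, remain linearly
independent there. All other standard monomials vanish. So $[I][J]\neq0$ in $R_K^L$, which forces
$I,J\in[K,L]$. In other words, $K\le I\meet J$ and $L\ge I\join J$. As $K\sqcup L=I\sqcup J$, equality
in one of these implies equality in the other. This proves (S), and Remark \ref{one-relation}
completes the proof. \qed

\begin{subremark} -- \rm
The proof also gives the parameters of the degeneration. We have $c_{I,J}=q^{e(I,J)}$, where
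\[
e(I,J)=|\{(s,t) \;:\; s<t,\ i_s=j_t\}|-|\{s \;:\; i_s>j_s\}| .
\]
Indeed, (\ref{relations}) gives $g_Ig_J=q^{-u(I,J)}x^{\delta(I)+\delta(J)}$, where $u(I,J)$ counts
the indices $s$ with $i_s>j_s$ and the pairs $s>t$ with $i_s=j_t$. For the pair
$(I\meet J,I\join J)$, this is the number of rows of $\delta(I)+\delta(J)$ with two non-zero
entries, that is, the number of pairs $s\neq t$ with $i_s=j_t$. Subtracting gives the formula.
\end{subremark}

We end with two consequences drawn in [RZ1; \S5.2]. The second is deduced from the straightening
law exactly as it is there.

\begin{subcorollary} --
The algebra $R_\alpha^\beta$ has Gelfand-Kirillov dimension $\|\beta\|-\|\alpha\|+1$, and it is
AS-Cohen-Macaulay.
\end{subcorollary}

\proof Put $r=\|\beta\|-\|\alpha\|$. If $\alpha\le I<\beta$, adding $1$ to the last entry $i_s$ with
$i_s<\beta_s$ gives another element of $[\alpha,\beta]$. So the longest totally ordered subsets of
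$[\alpha,\beta]$ have $r+1$ elements. A totally ordered subset with $p$ elements is the set of
factors of $\binom{t-1}{p-1}$ standard monomials of degree $t\ge1$. The Hilbert function is thus a
polynomial of degree $r$ for $t\ge1$, and $\GKdim R_\alpha^\beta=r+1$.

By [LR1; Theo. 2.2.5], a quantum graded A.S.L. on a wonderful poset is AS-Cohen-Macaulay. Definition
\ref{ASL} strengthens the definition of a quantum graded A.S.L. in [LR1; Def. 1.1.1], and finite
distributive lattices are wonderful. So the second assertion follows from Theorem \ref{main}. \qed

\section*{Appendix.}

Theorem 4.9 and Corollary 4.11 of [RZ1] concern every algebra satisfying Definition \ref{ASL}. Such
an algebra does not come with a matrix, but the weight $\wt$ still works. The last step below treats
the toric limit as a twisted semigroup algebra, as in [RZ2].

\begin{apptheorem} --
Let $A$ be a symmetric quantum graded A.S.L. on $\Pi$ satisfying condition (C). The spaces $\F_w$
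spanned by the standard monomials of weight at most $w$ form an algebra filtration of $A$, and
$\gr_\F(A)$ is isomorphic to a quantum toric algebra $\A_{\Pi,{\bf q},{\bf c}}$ with linearly
independent standard monomials. The algebra $A$ is a domain. For $\alpha\le\beta$ in $\Pi$, the
quotient $A/\langle a_I : I\notin[\alpha,\beta]\rangle$ again satisfies Definition \ref{ASL}, on the
lattice $[\alpha,\beta]$.
\end{apptheorem}

\proof 1. We show that each term $a_Ka_L$ of the sum in (S) has smaller weight than $a_Ia_J$. By
(\ref{modular}), we may assume that $I\le J$. Let $h_I(r)$ be the number of entries of $I$ that are
at most $r$. As $I$ is weakly increasing,
\[
\wt(I)=\sum_{r=0}^{n-1}\ \sum_{s\,:\,i_s>r}s=\sum_{r=0}^{n-1}f(h_I(r)),
\qquad\mbox{where } f(h)=\frac{m(m+1)-h(h+1)}{2}.
\]
From $K<I\le J<L$ we get $h_K\ge h_I\ge h_J\ge h_L$ and $h_K\neq h_I$. From $K\sqcup L=I\sqcup J$ we
get $h_K+h_L=h_I+h_J$. Since $f$ is strictly concave, $\wt(K)+\wt(L)<\wt(I)+\wt(J)$.

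2. Apply Lemma \ref{rewriting} with the relations (S). By point 1, rewriting never raises the weight,
so any product of generators of weight $w$ lies in $\F_w$. Hence $\F$ is an algebra filtration. The
standard monomials in the symbols $g_I=\gr(a_I)$ form a basis of $\gr_\F(A)$, and (S) gives
$g_Ig_J=c_{I,J}\,g_{I\meet J}\,g_{I\join J}$. Lemma \ref{toric} gives the isomorphism.

3. Write $u_a$ for the standard monomial in the $g_I$ whose matrices $\delta(I)$ add up to $a$. By
(\ref{modular}) and Lemma \ref{rewriting}, the relations of point 2 give
$u_au_b\in\k^\ast u_{a+b}$. Comparing lexicographically largest exponents shows that $\gr_\F(A)$ is
a domain. Hence so is $A$.

4. If both factors of a term on the right of (S) have their index in $[\alpha,\beta]$, then
$I,J\in[\alpha,\beta]$. So rewriting preserves the property of having a factor indexed outside
$[\alpha,\beta]$, and the ideal $\langle a_I : I\notin[\alpha,\beta]\rangle$ is spanned by the
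standard monomials with this property. The standard monomials on $[\alpha,\beta]$ therefore form a
basis of the quotient, and the relations (S) pass to it. \qed

\section*{References.}

\noindent
[BV] W. Bruns, U. Vetter. Determinantal rings. Lecture Notes in Mathematics, 1327. Springer, 1988.
\newline
[DEP] C. De Concini, D. Eisenbud, C. Procesi. Hodge algebras. Ast\'erisque, 91, 1982.
\newline
[H] T. Hibi. Distributive lattices, affine semigroup rings and algebras with straightening laws.
Adv. Stud. Pure Math. 11 (1987), 93--109.
\newline
[KLR] A.C. Kelly, T.H. Lenagan, L. Rigal. Ring theoretic properties of quantum grassmannians.
J. Algebra Appl. 3 (2004), 9--30.
\newline
[KL] V. Kreiman, V. Lakshmibai. Richardson varieties in the Grassmannian. Contributions to
automorphic forms, geometry, and number theory, 573--597. Johns Hopkins Univ. Press, 2004.
\newline
[LLN] S. Launois, T.H. Lenagan, B. Nolan. Total positivity is a quantum phenomenon: the grassmannian
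case. arXiv:1906.06199.
\newline
[LR1] T.H. Lenagan, L. Rigal. Quantum graded algebras with a straightening law and the
AS-Cohen-Macaulay property for quantum determinantal rings and quantum Grassmannians. J. Algebra 301
(2006), 670--702.
\newline
[LR2] T.H. Lenagan, L. Rigal. Quantum analogues of Schubert varieties in the Grassmannian. Glasg.
Math. J. 50 (2008), 55--70.
\newline
[PW] B. Parshall, J.P. Wang. Quantum linear groups. Mem. Amer. Math. Soc. 89 (1991), no. 439.
\newline
[RZ1] L. Rigal, P. Zadunaisky. Quantum analogues of Richardson varieties in the grassmannian and
their toric degeneration. arXiv:1107.1396.
\newline
[RZ2] L. Rigal, P. Zadunaisky. Twisted semigroup algebras. arXiv:1406.2985.
\newline
[RZ3] L. Rigal, P. Zadunaisky. Quantum toric degeneration of quantum flag and Schubert varieties.
arXiv:1902.07675.
\newline
[SS] F. Sottile, B. Sturmfels. A sagbi basis for the quantum Grassmannian. arXiv:math/9908016.
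\newline
[St] B. Sturmfels. Algorithms in invariant theory. Springer, 1993.
\newline
[TT] E. Taft, J. Towber. Quantum deformation of flag schemes and Grassmann schemes, I. J. Algebra
142 (1991), 1--36.

\end{document}
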